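\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Ou}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\hG}{\hat{\mathbb{G}}_{\mathrm{a}}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bXp}{\mathbf{X}_{\mathrm{prim}}}
\newcommand{\Hd}{\mathbf{H}_{\delta}}
\newcommand{\Hdr}{\mathbf{H}^1_{\mathrm{dR}}}
\newcommand{\Hcr}{\mathbf{H}^1_{\mathrm{cris}}}
\newcommand{\Fc}{F_{\mathrm{cris}}}
\newcommand{\fra}{\mathfrak{f}}
\newcommand{\bx}{\mathbf{x}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\val}{val}

\title{Delta Characters and Exact Differentials}
\author{Claude}
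\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the two principal theorems in the paper \emph{Delta
characters and crystalline cohomology} by Pandit and Saha. The first says that
the generalized kernels of the arithmetic jet spaces of a pointed scheme are
themselves jet spaces. We deduce it, for all affine schemes at once, from the
rule for multiplying elements in the image of the Verschiebung.

The second compares the delta isocrystal $\mathbf{H}_\delta(A)\otimes\mathbb{Q}_p$
of an elliptic curve $A$ over $\mathbb{Z}_p$ with crystalline cohomology. We
deduce it from the fact that additive characters are the primitives of exact
invariant $1$-forms. The argument needs neither the structure theory of delta
characters nor Buium's computation of the arithmetic Picard--Fuchs operator. It
yields a canonical comparison map, and applies to any abelian scheme over the
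Witt vectors of a perfect field.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Ou$ be a Dedekind domain, $\mathfrak{p}$ a maximal ideal whose residue
field has $q$ elements and characteristic $p$, and $\pi$ a uniformizer at
$\mathfrak{p}$. Fix an $\Ou$-algebra $R$ with a $\pi$-derivation $\delta$, and
let $\phi(r)=r^q+\pi\delta r$. The arithmetic jet spaces of a scheme $X$ over
$S=\Spec R$ are given by
$$
J^nX(C)=X(W_n(C)),
$$
where $W_n(C)$ is the ring of $\pi$-typical Witt vectors of length $n+1$ of the
$R$-algebra $C$ \cite{bps,bor11,bui95}. A point $P\in X(R)$ has a canonical lift
$P_m\in J^mX(R)$ for every $m\geq 0$, and the \emph{generalized kernels} of
$(X,P)$ are the fibres
$$
N^{[m]n}X=J^{m+n}X\times_{J^mX,P_m}S,\qquad n\geq 1.
$$
For $X=\Spec B$ we write $J^nX=\Spec J_nB$ and $N^{[m]n}X=\Spec N_{[m]n}B$.

The kernels carry a lift of Frobenius $\fra:N^{[m]n}X\to N^{[m]n-1}X$, called the
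\emph{lateral Frobenius}. It was introduced by Borger and Saha \cite{BS} for
$m=0$ and by Pandit and Saha \cite{PS} in general; see also \cite{Saha}. An
associated $\pi$-derivation $\Delta$ makes $N_{[m]*}B=\{N_{[m]n}B\}_{n\geq1}$ a
prolongation sequence. The identity of $N_{[m]1}B$ therefore extends uniquely to
a morphism $g_*:J_*(N_{[m]1}B)\to N_{[m]*}B$. The main result of the first half
of \cite{PS} is the following, in its affine and formal versions.

\begin{theorem}[{\cite[Theorems 1.1 and 1.2]{PS}}]\label{affine}
Let $X=\Spec B$ be a pointed affine scheme over $S$ and let $m\geq0$. Then $g_*$
is an isomorphism. Equivalently, $N^{[m]*}X\simeq J^*(N^{[m]1}X)$ as
prolongation sequences. In particular
$$
N^{[m]n}X\simeq J^{n-1}(N^{[m]1}X)\qquad\text{for all }n\geq1.
$$
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.3]{PS}}]\label{formal}
Let $R$ be a $\pi$-adically complete discrete valuation ring and $X$ a pointed
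$\pi$-formal scheme over $\Spf R$. For every $m\geq0$ there is a canonical
isomorphism $N^{[m]*}X\simeq J^*(N^{[m]1}X)$ of prolongation sequences of
$\pi$-formal schemes.
\end{theorem}

Two proofs appear in \cite{PS}. One compares generators and relations through a
series of inductions on centered polynomials. The other, due to the referee of
that paper, constructs retractions $W_m(W_n(C))\to W_{m+n}(C)$ of the comonad
map, uses them to define a comparison morphism, and reduces to the affine line.
Our proof needs neither construction. The kernel of $W_{m+n}(C)\to W_m(C)$ is
$W_{n-1}(C)$, with its product rescaled by $\pi^{m+1}$ and its $R$-action twisted
by $\phi^{m+1}$. Hence $N^{[m]n}X(C)$ depends on $n$ and $C$ only through the
$R$-algebra $W_{n-1}(C)$, and the theorem follows.

The ingredients of this argument are familiar. Borger and Saha
\cite[\S4]{BS} define the lateral Frobenius for $m=0$ by writing elements as
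$r+Vx$. The additive identification of $N^{[m]n}\mathbb{A}^1$ with $W_{n-1}$ by
$V^{m+1}$ occurs in the appendix of \cite{PS} and in \cite{MS}. What we add is
that keeping track of the product and the $R$-action settles every $X$ directly.

We turn to the second half of \cite{PS}. Let $\pi=q=p$, let $R=W(l)$ for a perfect
field $l$, and let $K=R[1/p]$. Let $A$ be a $p$-formal abelian scheme over $R$,
and let $i:N^nA=N^{[0]n}A\to J^nA$ be the inclusion. The delta characters of
Buium \cite{bui95} form the modules $\bX_n(A)=\Hom(J^nA,\hG)$ and
$\bX_\infty(A)=\varinjlim\bX_n(A)$. Borger and Saha \cite{BS} define
\begin{equation}\label{defH}
\Hd(A)=\frac{\varinjlim\Hom(N^nA,\hG)}{i^*\phi^*\bX_\infty(A)},\qquad
\bXp(A)=\frac{\bX_\infty(A)}{\phi^*\bX_\infty(A)}.
\end{equation}
(The denominators are $R$-submodules because $\phi$ is bijective on $R$.) The
space $\Hd(A)_K$ carries the semilinear operator $\fra^*$ and is filtered by the
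image of $i^*:\bXp(A)_K\to\Hd(A)_K$. On the other side, $\Hcr(A)_K$ carries the
crystalline Frobenius $\Fc$ and is filtered by $H^0(A,\Omega_A)_K$.

An elliptic curve over $\Z_p$ is said to have CL if the Frobenius of its special
fibre lifts to an endomorphism. Over $\Z_p$, the standing hypothesis
$\val_\pi(p)\leq p-2$ in this part of \cite{PS} says that $p$ is odd.

\begin{theorem}[{\cite[Theorem 1.7]{PS}}]\label{elliptic}
Let $p$ be odd and let $A$ be an elliptic curve over $\Z_p$. Then
$\Hd(A)_{\Q_p}$ is a weakly admissible filtered isocrystal. As such, it is
isomorphic to
\begin{enumerate}
\item $\Hcr(A)_{\Q_p}$, if $A$ does not have CL;
\item the one-dimensional subobject $H^0(A,\Omega_A)_{\Q_p}$ of
$\Hcr(A)_{\Q_p}$, if $A$ has CL.
\end{enumerate}
\end{theorem}

The proof in \cite{PS} takes a matrix for $\fra^*$ from the structure theory of
\cite{BS}, evaluates its entries by Buium's theorem \cite{bui97} on the
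arithmetic Picard--Fuchs operator, and matches characteristic polynomials. It
also uses a lifting theorem of Berthelot and Ogus \cite{BO83}. Gurney, Pandit
and Saha \cite{GPS} extended the comparison to finite extensions of $\Q_p$.
Building on these papers and on the universal vectorial extension, Pandit
\cite{Pan} then treated abelian schemes of any dimension.

We use none of these results. We prove the following statement directly and
read Theorem \ref{elliptic} off from it.

\begin{theorem}\label{abelian}
Let $A$ be a $p$-formal abelian scheme over $W(l)$, and put
$$
D(A)=\sum_{j\geq0}\Fc^j\,H^0(A,\Omega_A)_K\subset\Hcr(A)_K .
$$
There is a canonical $K$-linear isomorphism $\kappa:\Hd(A)_K\to D(A)$ such that
$\kappa\circ\fra^*=\Fc\circ\kappa$ and such that $\kappa\circ i^*$ maps
$\bXp(A)_K$ isomorphically onto $H^0(A,\Omega_A)_K$.
\end{theorem}

The identification of $\Hd(A)_K$ with $D(A)$ is due to Pandit
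\cite[Corollary 1.4]{Pan}. His setting has residue field $\mathbb{F}_q$ and
$\phi=\mathrm{id}$, and overlaps with ours at $R=\Z_p$. Our contribution is the
proof, which goes as follows. Over $K$, every invariant form on $J^nA$ is
uniquely a sum $\sum w_j^*\eta_j$, where the $w_j:J^nA\to A$ are the ghost maps
and the $\eta_j$ are invariant forms on $A$. Since $w_j$ lifts the $j$-th power
of Frobenius, this form is exact precisely when $\sum\Fc^j\eta_j=0$. So delta
characters are the linear relations among the Frobenius iterates of invariant
forms, and \eqref{defH} is a presentation of $D(A)$ by generators and relations.

The idea of obtaining a character by integrating a relation in de Rham cohomology
goes back to Manin \cite{Man}. Borger and Buium \cite{BB} studied invariant forms
on arithmetic jet spaces, their exactness and their relation to delta characters,
for $\mathbb{G}_m$ and for elliptic curves. Computing the crystalline Frobenius
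by means of an arbitrary lift is standard; see \cite{Katz}, and \cite{bui00} for
its use in delta geometry.

\section{Plan of the paper}
Section \ref{pre} lists the standard facts that we assume. Section \ref{swv}
records the identities in shifted Witt vectors from which Theorems \ref{affine}
and \ref{formal} are deduced in Section \ref{kj}. In Section \ref{chars} we
describe delta characters by their differentials. Theorems \ref{abelian} and
\ref{elliptic} are proved in Section \ref{last}; they do not depend on Theorems
\ref{affine} and \ref{formal}. The integral finiteness results
\cite[Theorems 1.5 and 1.6]{PS} are neither used nor reproved here.

\section{Notation}
The following symbols keep their meaning throughout.
\begin{align*}
C^\phi&=\text{the $R$-algebra $C$ with structure map precomposed with }\phi\\
F,\ V&=\text{Frobenius and Verschiebung on Witt vectors}\\
w_j&=\text{the ghost component }x_0^{q^j}+\pi x_1^{q^{j-1}}+\dots+\pi^jx_j\\
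u,\ \phi&=\text{the maps of jet spaces induced by truncation and by }F\\
C\langle\bx\rangle&=\text{the $\pi$-adic completion of }C[\bx]\\
M_K&=K\otimes_RM\text{ for an $R$-module }M\\
\omega_G&=\text{the module of invariant $1$-forms on a smooth group }G\\
a_p&=p+1-\#A(\mathbb{F}_p)\text{ for an elliptic curve $A$ over }\Z_p.
\end{align*}
Since the axioms of a $\pi$-derivation involve division by $\pi$ in $\Ou$, it is
understood that $\Ou$ has been localized so that $\mathfrak{p}=\pi\Ou$. All
$\pi$-derivations extend $a\mapsto(a-a^q)/\pi$ on $\Ou$. An elliptic curve over
$\Z_p$ is identified with its $p$-adic completion.

\section{Preliminaries}\label{pre}

\subsection{Witt vectors}
We refer to \cite{bor11} and \cite[\S3]{BS}. The $\pi$-derivation of $R$ gives a
ring map $R\to W_n(R)$, which makes each $W_n(C)$ an $R$-algebra. We write $r$
also for the image of $r\in R$ in $W_n(C)$. The ring map $F:W_n(C)\to W_{n-1}(C)$
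and the additive map $V:W_{n-1}(C)\to W_n(C)$ commute with truncation and satisfy
\begin{gather}
F(r)=\phi(r),\qquad FVx=\pi x,\qquad y\cdot Vx=V(F(y)x),\label{FV}\\
w_j(r)=\phi^j(r),\qquad w_jF=w_{j+1},\qquad w_0V=0,\qquad w_{j+1}V=\pi w_j.
\label{ghost}
\end{gather}
Since $V(x_0,x_1,\dots)=(0,x_0,x_1,\dots)$, there is an exact sequence
\begin{equation}\label{Vseq}
0\longrightarrow W_{n-1}(C)\xrightarrow{V^{m+1}}W_{m+n}(C)\longrightarrow
W_m(C)\longrightarrow0 .
\end{equation}

Suppose that $\pi$ is nilpotent in $C$. Then it is nilpotent in $W_n(C)$, by
induction using the $\Ou$-linear sequence \eqref{Vseq}. As
$Vx\cdot Vy=\pi V(xy)$, the kernel of $W_n(C)\to C$ is then a nilpotent ideal.

\subsection{Jet spaces}
We refer to \cite{bps} and \cite[\S1]{bui00}. A prolongation sequence is a chain
of $R$-algebras $C_0\to C_1\to\cdots$ with $\pi$-derivations $C_n\to C_{n+1}$
that commute with the transition maps and are compatible with $\delta$. The rings
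$J_nB$ form such a sequence. Its $\pi$-derivation $\partial$ is natural in $B$ and
$(R,\delta)$, and the associated lift of Frobenius is induced by
$F:W_n(C)\to W_{n-1}(C^\phi)$. Every $R$-algebra map $B\to C_0$ extends uniquely
to a morphism $J_*B\to C_*$. The functor $J_n$ preserves surjections, and
$J_n(R[\bx])=R[\bx_0,\dots,\bx_n]$, where the $\bx_j$ are the Witt components of
the image of $\bx$.

For $\pi$-formal schemes the same definitions apply, with test rings $C$ in which
$\pi$ is nilpotent. Let $U\subset X$ be an affine open with \'etale coordinates
$\bx$. Since $W_n(C)\to C$ has nilpotent kernel, a $W_n(C)$-point of $X$ above a
$C$-point of $U$ is the same as a lift of its coordinates. Hence, as in
\cite[Proposition 1.4]{bui95},
\begin{equation}\label{local}
u^{-1}(U)=J^nU=\Spf\Ou_X(U)\langle\bx_1,\dots,\bx_n\rangle .
\end{equation}

\subsection{Crystalline cohomology}
Let $R=W(l)$. For a smooth, separated, quasi-compact $p$-formal scheme $Y$ over
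$R$, let $\Hdr(Y)$ be the first hypercohomology of the $p$-adically complete
de Rham complex. It is computed by the \v{C}ech--de Rham complex of any affine
cover. We need two facts.
\begin{enumerate}
\item[(C1)] $\Hdr(Y)$ is the first crystalline cohomology of the special fibre,
functorially for morphisms lying over powers of $\phi$. No properness is required
\cite[\S7]{BO78}.
\item[(C2)] For an abelian scheme $A$ of relative dimension $g$, the module
$\Hcr(A)=\Hdr(A)$ is free of rank $2g$ and contains $\omega_A=H^0(A,\Omega_A)$.
The operator $\Fc$ induced by the absolute Frobenius is bijective on $\Hcr(A)_K$
\cite[\S2.5]{BBM}. For an elliptic curve over $\Z_p$ its characteristic
polynomial is $T^2-a_pT+p$ \cite{KM}.
\end{enumerate}

\section{Shifted Witt Vectors}\label{swv}

Fix $m\geq0$. Iterating \eqref{FV} gives, for $r\in R$ and $x,y\in W_{n-1}(C)$,
\begin{equation}\label{key}
\begin{split}
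r\cdot V^{m+1}x&=V^{m+1}\bigl(\phi^{m+1}(r)\,x\bigr),\\
V^{m+1}x\cdot V^{m+1}y&=V^{m+1}\bigl(\pi^{m+1}xy\bigr).
\end{split}
\end{equation}
These two identities will give the isomorphism of Theorem \ref{affine}. To see
that it respects the prolongation structures, we recall how $\fra$ and $\Delta$
are defined in \cite{PS}.

The ring of $m$-shifted Witt vectors is
$W_{[m]n}(C)=W_m(R)\times_{W_m(C)}W_{m+n}(C)$. It contains the $R$-subalgebra
$R\oplus V^{m+1}W_{n-1}(C)$. For $n\geq2$, the lateral Frobenius
$\tilde F:W_{[m]n}(C)\to W_{[m]n-1}(C^\phi)$ is the natural operation given on
ghost components by
\begin{equation}\label{latghost}
\langle z_0,\dots,z_{m+n}\rangle\longmapsto
\langle\phi(z_0),\dots,\phi(z_m),z_{m+2},\dots,z_{m+n}\rangle .
\end{equation}

\begin{lemma}\label{lateral}
We have $\tilde F(r+V^{m+1}x)=\phi(r)+V^{m+1}Fx$.
\end{lemma}

\begin{proof}
An identity between natural operations can be checked on ghost components. By
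\eqref{ghost}, the $j$-th ghost component of either side is $\phi^{j+1}(r)$ for
$j\leq m$, and $\phi^{j+1}(r)+\pi^{m+1}w_{j-m}(x)$ for $j>m$.
\end{proof}

Let $X=\Spec B$, and let $\epsilon:B\to R$ be the marked point. A $C$-point of
$N^{[m]n}X$ is an $R$-algebra map $f:B\to W_{m+n}(C)$ whose truncation to $W_m(C)$
is the composite of $\epsilon$ with $R\to W_m(C)$. The pair $(\epsilon,f)$ maps
$B$ into the subalgebra above, and $\fra$ is composition with $\tilde F$. Only
this restriction of $\tilde F$ occurs, so the reader may take Lemma \ref{lateral}
as its definition.

If $B=R[\bx]$ with $\epsilon(\bx)=0$, then
$N_{[m]n}B=R[\bx_{m+1},\dots,\bx_{m+n}]$ and
\begin{equation}\label{Delta}
\Delta(a)=\bigl(\fra^*(a)-a^q\bigr)/\pi .
\end{equation}
(If $R$ has $\pi$-torsion, one reads this over $\Ou$ and extends scalars.) A
general $(B,\epsilon)$ is a quotient of such a polynomial ring, and $\Delta$ is
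defined by passing to the quotient. The proof below shows in passing that the
division by $\pi$ and the passage to the quotient are possible.

\section{Kernels of Jet Spaces}\label{kj}

\subsection{The affine case}

\begin{proof}[\textbf{Proof of Theorem \ref{affine}}]
Write $B=R\oplus I$ with $I=\ker\epsilon$. For an $R$-algebra $D$, let $E(D)$ be
the set of additive maps $\lambda:I\to D$ such that
$$
\lambda(ra)=\phi^{m+1}(r)\lambda(a),\qquad
\lambda(ab)=\pi^{m+1}\lambda(a)\lambda(b)\qquad(r\in R,\ a,b\in I).
$$
A $C$-point of $N^{[m]n}X$ is an $R$-algebra map $f:B\to W_{m+n}(C)$ whose
truncation to $W_m(C)$ kills $I$. By \eqref{Vseq} it has the form
$$
f(r+a)=r+V^{m+1}\lambda(a)
$$
for a unique map $\lambda:I\to W_{n-1}(C)$. By \eqref{key}, this formula defines
an $R$-algebra map if and only if $\lambda\in E(W_{n-1}(C))$. Thus
$N^{[m]n}X(C)=E(W_{n-1}(C))$. The case $n=1$ says that $E=N^{[m]1}X$, and
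therefore
\begin{equation}\label{iso}
N^{[m]n}X(C)=N^{[m]1}X\bigl(W_{n-1}(C)\bigr)=J^{n-1}(N^{[m]1}X)(C),
\end{equation}
naturally in $C$, $(B,\epsilon)$ and $(R,\delta)$.

It remains to match the prolongation structures. Truncating $f$ truncates
$\lambda$. By Lemma \ref{lateral}, applying $\fra$ to $f$ replaces $\lambda$ by
$F\circ\lambda$. So \eqref{iso} transports $\partial$ to a natural prolongation
structure $\partial'$ on $N_{[m]*}B$ whose lift of Frobenius is $\fra$. For
polynomial rings, $\partial'=\Delta$ by \eqref{Delta}. A surjection $R[\bx]\to B$
of augmented algebras induces surjections on the rings $N_{[m]n}$, and these
commute with $\partial'$ by naturality. Hence $\Delta$ descends to $N_{[m]*}B$ and
equals $\partial'$ there.

So \eqref{iso} is an isomorphism of prolongation sequences. It is the identity
for $n=1$, and hence it is $g_*$ by the universal property of $J_*$.
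\end{proof}

\subsection{The $\pi$-formal case}

\begin{proof}[\textbf{Proof of Theorem \ref{formal}}]
The space $\Spf R$ has one point, so the marked point lies in an affine open
$U=\Spf B$. If $\pi$ is nilpotent in $C$, then $\Spec W_{m+n}(C)$ and $\Spec C$
have the same underlying space. Hence every $C$-point of $N^{[m]n}X$ factors
through $U$. The two sides of the theorem are thus the $\pi$-adic completions of
the two sides of Theorem \ref{affine} for $\Spec B$. The resulting isomorphism is
independent of $U$ by the naturality of \eqref{iso}.
\end{proof}

\section{Delta Characters and Invariant Forms}\label{chars}

From now on $\pi=q=p$, $R=W(l)$, and $A$ is a $p$-formal abelian scheme over $R$.

\subsection{Characters of group schemes}
Let $G$ be a smooth commutative $p$-formal group scheme over $R$ with connected
special fibre. Recall that each $\eta\in\omega_G$ is closed, is determined by its
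value at the origin (which is arbitrary), and pulls back to
$\mathrm{pr}_1^*\eta+\mathrm{pr}_2^*\eta$ under addition.

\begin{lemma}\label{exact}
The map $\Theta\mapsto d\Theta$ is an isomorphism
$$
\Hom(G,\hG)\simeq\ker\bigl(\omega_G\to\Hdr(G)\bigr).
$$
\end{lemma}

\begin{proof}
A function $h$ on $G$ or $G\times G$ with $h(0)=0$ and $dh=0$ is zero. Indeed, its
Taylor series at the origin vanishes because $R$ has characteristic $0$. Taylor
expansion is injective modulo $p$ because the special fibre is integral, and so
it is injective by flatness and $p$-adic separatedness.

Hence $d$ is injective on characters, and its values are clearly invariant and
exact. Conversely, suppose that $\eta\in\omega_G$ has class zero. In the
\v{C}ech--de Rham complex this means that $\eta$ has local primitives which agree
on overlaps. So $\eta=d\Theta$ for a global function $\Theta$, which we normalize
by $\Theta(0)=0$. The first paragraph, applied to
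$\Theta(x+y)-\Theta(x)-\Theta(y)$, shows that $\Theta$ is a character.
\end{proof}

By \eqref{local}, the lemma applies to $J^nA$ and to $N^nA$.

\subsection{De Rham cohomology of jet spaces}
For $0\leq j\leq n$, the $j$-th ghost component induces a homomorphism
$w_j:J^nA\to A$ lying over $\phi^j$. The map $w_0$ is the projection $u$.

\begin{lemma}\label{pullback}
The map $u^*:\Hdr(A)\to\Hdr(J^nA)$ is injective, and $w_j^*=u^*\circ\Fc^j$ on
$\Hdr(A)$.
\end{lemma}

\begin{proof}
We have $w_j(x)\equiv x_0^{p^j}\bmod p$. So on special fibres $w_j$ is $u$
followed by the $j$-th power of the absolute Frobenius, and the formula follows
from (C1).

Cover $A$ by affine opens $U_\alpha$ with \'etale coordinates. Let
$(\eta_\alpha,f_{\alpha\beta})$ be a \v{C}ech--de Rham cocycle whose class is
killed by $u^*$. By \eqref{local} there are
$h_\alpha\in\Ou_A(U_\alpha)\langle\bx_1,\dots,\bx_n\rangle$ with
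$$
dh_\alpha=u^*\eta_\alpha,\qquad h_\beta-h_\alpha=u^*f_{\alpha\beta}.
$$
The first equation shows that the partial derivatives of $h_\alpha$ with respect
to $\bx_1,\dots,\bx_n$ vanish. Since $\Ou_A(U_\alpha)$ is torsion free,
$h_\alpha\in\Ou_A(U_\alpha)$. Thus $(\eta_\alpha,f_{\alpha\beta})$ is already a
coboundary on $A$.
\end{proof}

\subsection{Delta characters as relations}
Let $M=\bigoplus_{j\geq0}t^j(\omega_A)_K$ be the space of finite formal sums
$\sum t^j\eta_j$. It is a $K$-vector space by the rule $tc=\phi(c)t$. Let $M_n$ be
the subspace of sums of degree at most $n$. Define a $K$-linear map
$$
\ev:M\to\Hcr(A)_K,\qquad\sum t^j\eta_j\longmapsto\sum\Fc^j\eta_j,
$$
and put $L=\ker(\ev)$.

\begin{proposition}\label{relations}
For $n\geq1$ there are canonical isomorphisms, compatible as $n$ varies,
$$
\bX_n(A)_K\simeq L\cap M_n,\qquad\Hom(N^nA,\hG)_K\simeq tM_{n-1}.
$$
Under them $\phi^*$ and $\fra^*$ become left multiplication by $t$, and $i^*$
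deletes the constant term.
\end{proposition}

\begin{proof}
Choose \'etale coordinates $\bx$ on $A$ vanishing at the origin. By \eqref{local},
the cotangent space of $J^nA$ at the origin has basis $d\bx_0,\dots,d\bx_n$, and
that of $N^nA$ is its quotient by $d\bx_0$. The differential of
$w_j^*\bx=\bx_0^{p^j}+\dots+p^j\bx_j$ at the origin is $p^jd\bx_j$. Hence the map
$$
\sigma:M_n\to(\omega_{J^nA})_K,\qquad\sum t^j\eta_j\longmapsto\sum w_j^*\eta_j
$$
is an isomorphism. Likewise $i^*\sigma$ kills constant terms and maps $tM_{n-1}$
isomorphically onto $(\omega_{N^nA})_K$.

By Lemma \ref{pullback}, the de Rham class of $\sigma(\xi)$ is $u^*\ev(\xi)$, and
it vanishes if and only if $\xi\in L$. The class of $i^*\sigma(\xi)$ is
$(u\circ i)^*\ev(\xi)$, which always vanishes because $u\circ i$ factors through
$\Spf R$. Lemma \ref{exact} now gives the two isomorphisms.

Finally, $d$ commutes with pullback and the $w_j$ commute with truncation. We have
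$w_j\circ\phi=w_{j+1}$ for $j\geq0$ by \eqref{ghost}, and
$w_j\circ i\circ\fra=w_{j+1}\circ i$ for $j\geq1$ by \eqref{latghost} with $m=0$.
This gives the remaining assertions.
\end{proof}

For an elliptic curve over $\Z_p$ with invariant form $\omega$, the relation
$\Fc^2-a_p\Fc+p=0$ thus yields a delta character with differential
$w_2^*\omega-a_pw_1^*\omega+pw_0^*\omega$. This recovers, up to a scalar, the
formula of \cite{bui97} for the character of order two.

\section{The Delta Isocrystal and Crystalline Cohomology}\label{last}

\subsection{Abelian schemes}

\begin{proof}[\textbf{Proof of Theorem \ref{abelian}}]
By \eqref{defH} and Proposition \ref{relations},
$$
\Hd(A)_K=tM/tL,\qquad\bXp(A)_K=L/tL,
$$
and $\fra^*$ acts as $t$. We have $\ev(t\xi)=\Fc\ev(\xi)$ and $\ev(M)=D(A)$. The
operator $\Fc$ is injective, and hence bijective on the finite-dimensional stable
subspace $D(A)$. Therefore
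$$
L\cap tM=tL,\qquad\ev(tM)=D(A).
$$
So $\ev$ induces an isomorphism $\kappa:tM/tL\to D(A)$ with
$\kappa\circ\fra^*=\Fc\circ\kappa$.

If $\xi\in L$ has constant term $\eta_0$, then
$\kappa(i^*\xi)=\ev(\xi-\eta_0)=-\eta_0$. The map $L\to(\omega_A)_K$,
$\xi\mapsto-\eta_0$, has kernel $L\cap tM=tL$. It is surjective because
$(\omega_A)_K\subset\ev(tM)$. Hence $\kappa\circ i^*$ identifies $L/tL$ with
$(\omega_A)_K$.
\end{proof}

\subsection{Elliptic curves}
Let $p$ be odd, let $A$ be an elliptic curve over $\Z_p$, and let $\omega$ be a
basis of $\omega_A$. It remains to determine $D(A)$. The following criterion is
well known (compare \cite[Theorem 3.15]{BO83}). We include a proof, since it
follows quickly from Proposition \ref{relations}.

\begin{proposition}\label{CL}
The line $\Q_p\omega$ is stable under $\Fc$ if and only if $A$ has CL.
\end{proposition}

\begin{proof}
If an endomorphism $\mu$ of $A$ lifts Frobenius, then $\Fc=\mu^*$ by (C1), and
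$\mu^*$ preserves $\omega_A$.

For the converse, we first recall why $N^1A\simeq\hG$ \cite[Lemma 2.3]{bui95}. Let
$\mathcal{F}$ be the formal group law of $A$ in an \'etale coordinate $x$
vanishing at the origin. We have $N^1A=\Spf\Z_p\langle x_1\rangle$, and the
homomorphism $w_1\circ i$ pulls $x$ back to $px_1$. So the group law of $N^1A$ is
$p^{-1}\mathcal{F}(px_1,py_1)$. The coefficients of degree $r$ of
$\log_{\mathcal{F}}$ and $\exp_{\mathcal{F}}$ lie in $\frac{1}{r!}\Z_p$
\cite[IV.5.5]{Sil}, and $\val_p(r!)\leq(r-1)/2$ since $p$ is odd. Hence
$p^{-1}\log_{\mathcal{F}}(px_1)$ and $p^{-1}\exp_{\mathcal{F}}(px_1)$ lie in
$\Z_p\langle x_1\rangle$, and they are inverse isomorphisms between $N^1A$ and
$\hG$.

Now suppose that $\Fc\omega=\gamma\omega$ with $\gamma\in\Q_p$. Then
$t\omega-\gamma\omega\in L\cap M_1$, so Proposition \ref{relations} gives
$\Theta\in\bX_1(A)$ with $i^*\Theta\neq0$. On $N^1A\simeq\hG$, the character
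$i^*\Theta$ is multiplication by some nonzero $c\in\Z_p$. By \eqref{local}, the map
$u:J^1A\to A$ has local sections $s_\alpha$. Their differences form a \v{C}ech
cocycle with values in $N^1A\simeq\hG$, and
$$
c\,(s_\alpha-s_\beta)=\Theta\circ s_\alpha-\Theta\circ s_\beta .
$$
So the class of this cocycle in $H^1(A,\Ou_A)\simeq\Z_p$ is killed by $c$, and is
therefore zero. Thus $u$ has a global section $s$. Subtracting $s(0)\in N^1A(\Z_p)$,
we may assume that $s(0)=0$. Then $w_1\circ s:A\to A$ lifts Frobenius, and it is an
endomorphism because it fixes the origin.
\end{proof}

For an $\Fc$-stable subspace $D\subset\Hcr(A)_{\Q_p}$, put
$t_N(D)=\val_p\det(\Fc|_D)$ and $t_H(D)=\dim(D\cap\Q_p\omega)$. By definition, $D$
is weakly admissible if $t_H(D)=t_N(D)$ and $t_H(D')\leq t_N(D')$ for every stable
subspace $D'\subset D$.

\begin{proof}[\textbf{Proof of Theorem \ref{elliptic}}]
By Theorem \ref{abelian}, $\Hd(A)_{\Q_p}$ is a filtered isocrystal isomorphic to
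$D(A)$ with its Hodge filtration.

(1) \textbf{Non-CL case.} By Proposition \ref{CL} the line $\Q_p\omega$ is not
stable, so $D(A)=\Hcr(A)_{\Q_p}$. This space has $t_H=1$, and $t_N=1$ because
$\det\Fc=p$. Any stable line differs from $\Q_p\omega$, so it has $t_H=0$. It has
$t_N\geq0$ because the roots of $T^2-a_pT+p$ are integral. Hence $D(A)$ is weakly
admissible.

(2) \textbf{CL case.} Here $D(A)=\Q_p\omega$, and $\Fc\omega=\mu^*\omega=\gamma\omega$
for a lift $\mu$ of Frobenius. Frobenius kills differentials in characteristic
$p$, so $\gamma\in p\Z_p$. The equation $\gamma(a_p-\gamma)=p$ then forces
$\val_p(\gamma)=1$. Thus $t_N=t_H=1$, and the line $D(A)$ is weakly admissible.
\end{proof}

\end{document}
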